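\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}_\beta}
\newcommand{\e}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rG}{\rho^S_{\mathrm{Gibbs}}}
\newcommand{\rmf}{\rho^S_{\mathrm{mf}}}

\begin{document}
\title{Thermalization at any coupling and the baths that allow it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which lattice baths put a small quantum system into a thermal state, assuming neither weak coupling nor any form of the density of states.
For a translation-invariant bath of finite range, in any dimension and at any positive temperature, microcanonical states are locally thermal for every system and every local coupling if and only if the dynamics of the bath is not exactly periodic.
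Almost every interaction meets this condition.
In a single phase the state of the system tends to the mean force Gibbs state.
In every phase its distance from the bare Gibbs state is asymptotically at most $\beta\|V\|/2$, which is optimal and replaces the known square-root bound.
For baths with decaying correlations and no revivals we also prove a finite-size bound that needs no translation invariance and no spatial average.
For chains of $N$ spins it reaches the optimal order $1/N$, up to a factor $N^\epsilon$.
\end{abstract}

\maketitle

What must a closed many-body system be like to act as a heat bath for whatever is attached to it?
Results on typicality \cite{PSW,GLTZ} and equilibration \cite{LPSW} reduce much of this question to one about the reduced microcanonical state.
Riera, Gogolin, and Eisert \cite{RGE} showed that this state is close to a Gibbs state under two assumptions:
(i) the coupling $V$ is \emph{weak}, the error being of order $\sqrt{\beta\|V\|}$, and
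(ii) the \emph{density of states} of the bath is exponential on the energy scale of the system.

Later work on the equivalence of ensembles reaches strong coupling, but needs (iii) \emph{homogeneity}.
Either the whole Hamiltonian, system included, is translation invariant and has a unique phase \cite{Lima,MAMW}, or the state is noncritical and the position of the system is averaged over the lattice \cite{BC,Tasaki,KS}.
The best error bound for interacting models in these works is $N^{-1/2}$ up to logarithms \cite{KS}.
Such results do not cover a given atom, impurity, or probe, which contributes nothing to a spatial average.

Here we remove (i)--(iii) for such a distinguished system.
For translation-invariant baths they are replaced by a single condition, which is necessary, sufficient, and generic (Theorem~\ref{thm:main}).
A quantitative form of the condition gives a finite-size bound, also for inhomogeneous baths (Theorem~\ref{thm:rate}).
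The condition plays the role of the lattice/nonlattice distinction in classical local limit theorems, whose relevance for ensembles is well known \cite{DT,DF,Zhu}.

\paragraph{Setting and notation.}
The bath consists of $N=L^d$ spins of fixed finite dimension on a $d$-dimensional torus $\Lambda$.
Its Hamiltonian is $H_B=\sum_x h_x$, with uniformly bounded terms $h_x$ acting within a fixed distance of $x$.
The system $S$ has dimension $d_S$ and Hamiltonian $H_S$.
The coupling $V$ acts on $S$ and on finitely many spins near the origin.
Both $H_S$ and $V$ are independent of $L$ and otherwise arbitrary.
We put $H_0=H_S+H_B$ and $H=H_0+V$, and write $\Omega(E)$ for the number of levels of $H$ up to $E$.
The microcanonical states of $H$ and $H_0$ for the window $(E-\Delta,E]$ are $\omega_\sqcap$ and $\omega_\sqcap^{(0)}$.
The width may depend on $L$ and may be infinite; we only require $\Delta\ge\Delta_0$ for some fixed $\Delta_0>0$.
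We compare $\omega_\sqcap^S=\Tr_B\omega_\sqcap$, in trace distance $\D$, with the bare and the mean force \cite{TMCA} Gibbs states
\begin{equation}
 \rG=\frac{\e^{-\beta H_S}}{\Tr\e^{-\beta H_S}},\qquad
 \rmf=\frac{\Tr_B\e^{-\beta H}}{\Tr\e^{-\beta H}} .
\end{equation}
Expectation values are written $\rho(A)$, the normalized trace is $\tr$, and $\|\cdot\|$ is the operator norm.

The bath is \emph{translation invariant} if the $h_x$ are translates of one operator $h$.
It then has a time evolution $\tau_t$ on the algebra $\mathfrak B$ of quasi-local observables on $\mathbb Z^d$.
We call it \emph{periodic} if $\tau_T$ is the identity for some $T>0$, and \emph{aperiodic} otherwise.
An energy density $u$ is \emph{thermal} if it lies strictly between the values at zero and at infinite temperature.
Its inverse temperature is the minimizer $\beta>0$ of $p(\beta)+\beta u$, where $p(\beta)=\lim N^{-1}\ln\Tr\e^{-\beta H_B}$.

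The Gibbs states of an infinite system are its KMS states.
We write $\K$ for the set of translation-invariant KMS states of the bath.
If $\omega_0$ is a KMS state of the uncoupled system and bath, $\omega_0^V$ denotes Araki's perturbed state, which in finite volume would be proportional to $\exp(\ln\omega_0-\beta V)$.
Limits of states refer to expectation values of local observables.
The standard facts (F1)--(F4) used below are stated in Appendix~A.

\paragraph{``Universal thermalization'': Which baths produce Gibbs states.}
The main result relates the interacting and noninteracting microcanonical states at every coupling strength.

\begin{theorem}[aperiodic vs.\ periodic baths]\label{thm:main}
Let the bath be translation invariant, and let $u$ be thermal with inverse temperature $\beta$.

(a) Suppose that the bath is aperiodic and $E/N\to u$.
For all $S$, $V$, and $\Delta$, every limit point of the pair $(\omega_\sqcap^{(0)},\omega_\sqcap)$ has the form
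\begin{equation}\label{eq:pair}
 (\omega_0,\omega_0^V),\qquad \omega_0=\rG\otimes\phi,\quad\phi\in\K .
\end{equation}
Moreover, $\Omega(E-\Delta)/\Omega(E)=\e^{-\beta\Delta}+o(1)$ and
\begin{equation}\label{eq:linear}
 \limsup_{L\to\infty}\D(\omega_\sqcap^S,\rG)\le\tfrac12\beta\|V\| .
\end{equation}
If $\K$ consists of one state, then $\D(\omega_\sqcap^S,\rmf)\to0$.

(b) Suppose that the bath is periodic.
Then there are a qubit $S$ and windows with $E/N\to u$ such that, even for $V=0$, the distance of $\omega_\sqcap^S$ from $\rG=\rmf$ stays bounded away from zero.

(c) Fix a finite set of sites containing two neighbors.
Among the Hermitian $h$ supported on it, those giving a periodic bath have Lebesgue measure zero.
\end{theorem}

Assumption (ii) has thus become a conclusion.
No decay of correlations is required, so Eqs.~\eqref{eq:pair} and \eqref{eq:linear} also hold at critical points and at phase coexistence.
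The set $\K$ is a single state for chains at all temperatures, and in any dimension at high temperature \cite{BR}.
Heisenberg and XXZ models are explicit aperiodic baths (Appendix~C).

The constant in Eq.~\eqref{eq:linear} is optimal: a qubit with $H_S=0$ and $V=v\sigma^z$ gives $\frac12\tanh\beta v$.
A linear bound cannot be reached by comparing the global states of arbitrary Hamiltonians, as is done in Ref.~\cite{RGE}.
Appendix~F shows that the sharp order in that setting is $\beta\|V\|\ln(1/\beta\|V\|)$.

The idea of the proof is that no work can be extracted from a state that fills all levels up to $E$.
If a transition near $S$ violated the Boltzmann ratio, we could extract work by pairing it with a distant transition of opposite frequency.
Aperiodicity guarantees that such a partner exists.
This adapts the passivity argument of Pusz and Woronowicz \cite{PW}, in the spectral form of Ref.~\cite{DeC}, with distant parts of the bath in place of independent copies.
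Since the bath may be in a mixture of phases, we also have to normalize the partner transition in all phases at once.

\begin{proof}
Identify $\Lambda$ with a cube in $\mathbb Z^d$ centered at the origin, and extend states by $\tr$ outside it.
Let $\alpha^L_t$ be the evolution generated by $H$ on $\mathfrak A=M_{d_S}\otimes\mathfrak B$, and let $\alpha_t$ be its limit.
For $f\in C_c^\infty(\mathbb R)$, write $f(\nu)=\int\check f(t)\e^{\iu\nu t}\dd t$ and $\alpha_f=\int\check f(t)\alpha_t\,\dd t$, and likewise for $\tau$ and $\alpha^L$.
The map $\alpha_f^L$ multiplies a matrix element that raises the energy by $\nu$ by $f(\nu)$.
For $b\in\mathfrak B$, let $b_x$ be its translate and $\bar b=N^{-1}\sum_{x\in\Lambda}b_x$.

\emph{1. An aperiodic bath has all frequencies.}
We use the familiar additivity of the spectrum \cite{HKT}.
For $B\in\mathfrak B$ define a measure by $\tr(B^\dagger\tau_t(B))=\int\e^{\iu\nu t}\dd m_B(\nu)$.
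Let $\Sigma$ be the closure of the union of the supports of these measures.
The measure $m_{B^\dagger}$ is the reflection of $m_B$.
Since $\tr$ is a product state, $m_{BB'_x}$ tends weakly to $m_B*m_{B'}$ as $x\to\infty$.
So $\Sigma$ is a closed subgroup of $\mathbb R$.
If $\Sigma\ne\mathbb R$, it lies in $(2\pi/T)\mathbb Z$ for some $T>0$.
Then $\tr|\tau_T(B)-B|^2=0$ for all $B$, and the bath is periodic because $\tr$ is faithful.
Hence $\Sigma=\mathbb R$ in case (a).
As $\tr|\tau_g(B)|^2=\int|g|^2\dd m_B$, the map $\tau_g$ is nonzero whenever $g\neq0$.

\emph{2. A normalized partner transition.}
Fix $\nu\in\mathbb R$ and $\delta>0$.
Choose $B=\tau_g(B^0)\ne0$ with $g$ supported in $(-\nu+\delta,-\nu+2\delta)$, and put $b=B^\dagger B$ and $b'=BB^\dagger$.
By (F3), every $\phi\in\K$ satisfies
\begin{equation}
 \e^{\beta(\nu-2\delta)}\phi(b)\le\phi(b')\le\e^{\beta\nu}\phi(b).
\end{equation}
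The set $\K$ is compact and its states are faithful, so the values $\phi(b)$ lie in a compact subset of $(0,\infty)$.
Choose a real polynomial $q$, of degree at most $n\ge1$, with $|yq(y)^2-1|\le\delta$ on this subset.
Let $k$ be real, even, and supported in $(-\delta/n,\delta/n)$, with $k(0)=1$, and put $c=\tau_k(b)$.
KMS states are stationary, so $\phi(c)=\phi(b)$.
Therefore, for all $\phi\in\K$,
\begin{equation}\label{eq:norm}
 \bigl|\phi(b)\,q(\phi(c))^2-1\bigr|\le\delta,\qquad
 \bigl|\phi(b')\,q(\phi(c))^2-\e^{\beta\nu}\bigr|\le\e^{\beta\nu}(1+2\beta)\delta .
\end{equation}

\emph{3. The KMS condition for $\Delta=\infty$.}
Let $P$ project onto the levels of $H$ up to $E$, let $\omega_L\propto P$, and let $\omega$ be a limit point of $\omega_L$.
It is invariant under $\alpha_t$.
If all matrix elements of an operator $X$ raise the energy, then $PX=PXP$.
This gives $\tr(PXX^\dagger)=\tr(PXPX^\dagger)\le\tr(XPX^\dagger)$, that is,
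\begin{equation}\label{eq:passive}
 \omega_L(X^\dagger X)\ge\omega_L(XX^\dagger).
\end{equation}
Take $A^0\in\mathfrak A$ and $f$ supported in $(\nu,\infty)$, and put $A=\alpha_f(A^0)$.
The operators
\begin{equation}
 X_x=\alpha^L_f(A^0)\;\alpha^L_g(B^0_x)\;q\bigl(\alpha^L_k(\bar b)\bigr)
\end{equation}
change the energy by more than $\nu+(-\nu+\delta)-\delta=0$, so Eq.~\eqref{eq:passive} applies to them.

We average this inequality over $x\in\Lambda$.
All but a vanishing fraction of the sites are far from the origin and from the boundary of the cube.
By the Lieb-Robinson bound \cite{LR}, we may therefore replace $X_x$ by $AB_xq(\bar c)$ with an average norm error $o(1)$.
These three factors commute with each other, and with each other's adjoints, up to an average error $o(1)$.
Hence
\begin{equation}\label{eq:averaged}
 \omega_L\bigl(A^\dagger A\;\bar b\,q(\bar c)^2\bigr)\ge\omega_L\bigl(AA^\dagger\;\bar b'\,q(\bar c)^2\bigr)-o(1).
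\end{equation}
Lemma~\ref{lem:macro} in Appendix~B shows that in $\omega_L$ spatial averages only take the values they have on $\K$.
With Eq.~\eqref{eq:norm} and the Cauchy-Schwarz inequality, it lets us replace $\bar b\,q(\bar c)^2$ by $1$ and $\bar b'q(\bar c)^2$ by $\e^{\beta\nu}$, with an error $O(\delta)+o(1)$.
Letting $L\to\infty$ and then $\delta\to0$ gives
\begin{equation}\label{eq:boltz}
 \omega(A^\dagger A)\ge\e^{\beta\nu}\omega(AA^\dagger).
\end{equation}
If $f$ is supported in $(\nu,\nu')$, we can also apply this to $A^\dagger$, with $-\nu'$ in place of $\nu$.
In terms of the measures of $A^0$ defined in (F3), the two inequalities read
$\e^{\beta\nu}\int|f|^2\dd\mu'\le\int|f|^2\dd\mu\le\e^{\beta\nu'}\int|f|^2\dd\mu'$.
The interval $(\nu,\nu')$ is arbitrary, so $\dd\mu=\e^{\beta\nu}\dd\mu'$ and $\omega$ is a KMS state.

\emph{4. Finite windows.}
Step 3 holds for every system, so we may add to $S$ an uncoupled qubit with levels $0$ and $y\ge0$.
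The ratio of its populations is $\Omega(E-y)/\Omega(E)$, and the KMS condition forces this to tend to $\e^{-\beta y}$.
By monotonicity the convergence is uniform in $y\in[0,\infty]$.
Thus $\lambda=\Omega(E-\Delta)/\Omega(E)$ equals $\e^{-\beta\Delta}+o(1)$ and stays away from $1$.
We have $\omega_\sqcap=(\omega_L-\lambda\omega_L')/(1-\lambda)$, where $\omega_L'$ has its cutoff at $E-\Delta$.
After passing to a subsequence, either $\lambda\to0$, or $\Delta$ is bounded and Step 3 applies to $\omega_L'$ as well.
The KMS condition is linear in the state, so every limit point of $\omega_\sqcap$ satisfies it.

\emph{5. Identifying the limit.}
In the manner of Connes' $2\times2$ matrix trick, add a qubit that switches the coupling on, with total Hamiltonian $H_0+V'$ and $V'=|1\rangle\langle1|\otimes V$.
Its microcanonical state is a weighted direct sum of $\omega_\sqcap^{(0)}$ and $\omega_\sqcap$.
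By Step 4 and (F4), each limit point equals $(\tr\otimes\,\omega_0)^{V'}$, where $\omega_0=\rG\otimes\phi$ and $\phi$ is a KMS state of the bath.
By the formula in (F4), this state is a direct sum of $\omega_0$ and $\omega_0^V$ with positive weights.
The state $\phi$ is translation invariant because $H_0$ commutes with translations of the torus.
This proves Eq.~\eqref{eq:pair}.

Write $\varepsilon$ for the trace distance between $\omega_0$ and $\omega_0^V$.
Pinsker's inequality and Eq.~\eqref{eq:relent} give $4\varepsilon^2\le2\beta\|V\|\varepsilon$, which implies Eq.~\eqref{eq:linear}.
The switch argument also applies to the finite-volume Gibbs states, whose limit points are KMS states.
If $\K=\{\phi\}$, both $\omega_\sqcap^S$ and $\rmf$ therefore converge to the restriction of $\omega_0^V$ to $S$.
This completes (a).

\emph{6. Periodic baths.}
Let $\tau_T$ be the identity.
By the Lieb-Robinson bound and translation invariance, $\e^{\iu TH_B}$ commutes with all single-site unitaries up to an error exponentially small in $L$.
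Averaging over these unitaries, one site after another, shows that it is exponentially close to a multiple of the identity.
So the levels of $H_B$ lie within $o(1)$ of a set $e_L+\nu_0\mathbb Z$, with $\nu_0=2\pi/T$.
Give $S$ the levels $0$ and $\nu_0/4$, and take $E\in e_L+\nu_0(\mathbb Z+\frac12)$ and $\Delta=\infty$.
For large $L$ both levels of $S$ admit the same bath states.
Then $\omega_\sqcap^S$ is maximally mixed, whereas $\rG$ is not.
This proves (b). Part (c) is proved in Appendix~C.
\end{proof}

Identical noninteracting spins form a periodic bath, and their Gibbs state is a product state.
Part (b) therefore shows that the spatial average in Refs.~\cite{BC,KS} cannot be dropped without a further hypothesis.

\paragraph{``Certified thermalization'': An error bound for finite baths.}
We now give up translation invariance.
Let $\rho_B$ be the Gibbs state of the bath at a fixed $\beta>0$, let $U=\rho_B(H_B)$, and write $B(t)=\e^{\iu tH_0}B\e^{-\iu tH_0}$.
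We make two assumptions, in which $z$, $\Gamma$, and $\gamma>0$ do not depend on $L$.

(C) \emph{Decay of correlations.}
If $X$ is supported in a ball and $Y$ at distance at least $l$ from that ball, then
$|\rho_B(XY)-\rho_B(X)\rho_B(Y)|\le N^z\|X\|\|Y\|\,\Gamma(l)$, where $\Gamma$ decays faster than any power.

(R) \emph{No revival up to a time $T\in[1,L]$.}
There are Hermitian $B_x$ with $\|B_x\|\le1$, acting within a fixed distance of $x$, such that
\begin{equation}
 \frac1N\sum_x\rho_B\bigl((B_x(t)-B_x)^2\bigr)\ge\gamma\min(1,t^2)\qquad\text{for }|t|\le T .
\end{equation}

Assumption (C) follows from the hypothesis of Ref.~\cite{BC}.
It holds at high temperature \cite{Kliesch} and in one dimension \cite{Araki,KK}.
Assumption (R) is a quantitative form of aperiodicity.
It asks that an autocorrelation function stay away from its initial value, without requiring that it decay to zero.

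\begin{theorem}[finite baths]\label{thm:rate}
Assume (C) and (R), and let $|E-U|\le N^{1/3}$.
For all $S$, $V$, and $\epsilon>0$ there is a constant $C$, independent of $L$, $T$, $E$, and $\Delta\ge\Delta_0$, such that for every nonempty window
\begin{equation}\label{eq:rate}
 \D(\omega_\sqcap^S,\rmf)\le C N^{\epsilon}\left(\frac{1+|E-U|}{N}+\frac1T\right).
\end{equation}
If $T$ grows at least as a positive power of $N$, the same bound without the term $1/T$ holds for the state proportional to $f(H-E)$, for any fixed nonzero $f\ge0$ in $C_c^\infty(\mathbb R)$.
\end{theorem}

For $E=U+O(1)$ and $T\propto L$, the error is $N^{-1+\epsilon}$ for sharp windows in one dimension, and for smooth windows in every dimension.
Appendix~E gives baths to which this applies, and shows that the order $1/N$ is optimal.
The proof is in Appendix~D.
Its main step shows that (R) suppresses the characteristic function of the energy up to times of nearly $T$.
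The quantum Berry-Esseen theorem \cite{CBGAS} controls this function only for times below order one, which is too short to resolve the levels of $S$.

Combining the two theorems with the typicality bound of Ref.~\cite{PSW} and the equilibration bound of Ref.~\cite{LPSW}, by the triangle inequality, extends the conclusions of Ref.~\cite{RGE} to arbitrary coupling.

\begin{corollary}
Let $\Omega_\sqcap$ be the number of levels in the window, and let $\delta_L=\D(\omega_\sqcap^S,\rmf)$.
(Kinematic) A Haar-random pure state $\psi$ from the window satisfies
\begin{equation}
 \D(\psi^S,\rmf)\le\delta_L+\frac{d_S}{2\sqrt{\Omega_\sqcap}}+\frac{\varepsilon}{2}
\end{equation}
with probability at least $1-2\exp(-\Omega_\sqcap\varepsilon^2/18\pi^3)$.
(Dynamic) If $H$ has nondegenerate levels and gaps, and a pure initial state populates the window uniformly, the time average of $\D(\psi_t^S,\rmf)$ is at most $\delta_L+d_S/(2\sqrt{\Omega_\sqcap})$.
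In the setting of Theorem~\ref{thm:main}(a), $\Omega_\sqcap$ grows exponentially with $N$, and $\delta_L\to0$ if $\K$ is a single state.
In the setting of Theorem~\ref{thm:rate}, $\delta_L$ obeys Eq.~\eqref{eq:rate}.
\end{corollary}

\paragraph{Conclusions.}
Exact periodicity is the only thing that can prevent a translation-invariant lattice bath from making microcanonical states thermal at an attached system.
Weak coupling is needed only to replace the mean force state by the bare Gibbs state, and the error of doing so is linear in the coupling.
Some limitations remain.
Theorem~\ref{thm:main} gives no rate, and we have not shown that generic baths satisfy (R) with $T\propto L$.
The dynamical statement keeps the flat energy distribution assumed in Ref.~\cite{RGE}, and we do not address the algorithm of that work.

\appendix

\section{A\quad Standard facts about infinite lattice systems}

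(F1) \emph{Entropy.} If $E/N\to u$ and $u$ is thermal, then $N^{-1}\ln\Omega(E)\to s(u)\coloneqq\min_{\beta\ge0}[p(\beta)+\beta u]>0$ \cite{Simon}.
We recall why this needs no uniqueness of the phase.
The upper bound is $\Omega(E)\le\e^{\beta E}\Tr\e^{-\beta H}$.
For the lower bound, cut the torus into cubes of side $n$.
Dropping $H_S$, $V$, and the terms between cubes moves each level by $O(N/n)$ and changes $p(\beta)$ by $O(\beta/n)$.
Cram\'er's theorem for the independent cubes gives the lower bound $s(u-O(1/n))$, and the concave function $s$ is continuous at $u$.

(F2) \emph{Variational principle} \cite[Secs.~5.3 and 6.2]{BR}.
The entropy density $s(\phi)$ of a translation-invariant state is affine and upper semicontinuous.
It satisfies $s(\phi)-\beta\phi(h)\le p(\beta)$, with equality exactly on $\K$.
Thus $\K$ is a closed face of the compact convex set of translation-invariant states.
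KMS states of a spin system are faithful, and limit points of finite-volume Gibbs states are KMS states.

(F3) \emph{Spectral form of the KMS condition} \cite[Sec.~5.3]{BR}.
For an invariant state $\omega$ and an operator $A$, define positive measures by
$\omega(A^\dagger\alpha_t(A))=\int\e^{\iu\nu t}\dd\mu$ and $\omega(\alpha_t(A)A^\dagger)=\int\e^{\iu\nu t}\dd\mu'$.
Then $\omega$ is a KMS state at inverse temperature $\beta$ if and only if $\dd\mu=\e^{\beta\nu}\dd\mu'$ for all $A$.

(F4) \emph{Bounded perturbations} \cite[Sec.~5.4]{BR}, \cite{DJP}.
The KMS states of a finite system and an uncoupled bath are the products of the Gibbs state of the former with a KMS state of the latter.
Let such a state $\omega_0$ have the GNS vector $\Psi$ and the Liouvillean $\mathcal L$.
Then $\omega_0^V$ is the state given by the normalized vector $\e^{-\beta(\mathcal L+V)/2}\Psi$.
The map $\omega_0\mapsto\omega_0^V$ is a bijection onto the KMS states of the coupled dynamics, and the relative entropies obey
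\begin{equation}\label{eq:relent}
 S(\omega_0\|\omega_0^V)+S(\omega_0^V\|\omega_0)=\beta\,[\omega_0(V)-\omega_0^V(V)] .
\end{equation}

\section{B\quad Spatial averages in the microcanonical state}

The entropy argument in the following lemma is that of Refs.~\cite{Lima,MAMW}.
We use it without assuming a unique phase.

\begin{lemma}\label{lem:macro}
Let $\omega_L$ be the microcanonical state of $H$ with $\Delta=\infty$ and $E/N\to u$.
Let $b,c\in\mathfrak B$ be Hermitian, let $Q$ be a polynomial, and put $Y=Q(\bar b,\bar c)$, with the factors in any fixed order. Then
\begin{equation}
 \limsup_{L\to\infty}\omega_L(Y^\dagger Y)\le\max_{\phi\in\K}|Q(\phi(b),\phi(c))|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take all limits along an ultrafilter that realizes the upper limit.
Consider the $C^*$-algebra of bounded sequences in $\mathfrak B$, indexed by $L$, modulo those tending to zero.
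The sequences $\bar a$ with $a\in\mathfrak B$ generate a commutative unital subalgebra, because $\|[\bar a,\bar a']\|\to0$.
Replacing $a$ by a translate changes $\bar a$ by $o(1)$.
So each character $\chi$ of the subalgebra defines a translation-invariant state $a\mapsto\chi(\bar a)$.
The limit of $\omega_L$ is a probability measure on the characters, and hence gives a probability measure $m$ on translation-invariant states with
\begin{equation}
 \lim\omega_L(Y^\dagger Y)=\int|Q(\phi(b),\phi(c))|^2\,\dd m(\phi).
\end{equation}
Its barycenter is $\phi_*(a)=\lim\omega_L(\bar a)$.

Since $\omega_L(H)\le E$, we have $\phi_*(h)\le u$.
Tile $\Lambda$ with cubes of side $n$, leaving out $o(N)$ sites.
Apply subadditivity of the entropy, average over the $n^d$ shifts of the tiling, and use concavity.
This bounds $\lim N^{-1}\ln\Omega(E)$ by $n^{-d}$ times the entropy of $\phi_*$ on one cube.
Letting $n\to\infty$ and using (F1) gives $s(\phi_*)\ge p(\beta)+\beta u$.
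By (F2), $\phi_*\in\K$.
A probability measure whose barycenter lies in a closed face is supported on that face, which proves the claim.
\end{proof}

\section{C\quad Almost every bath is aperiodic}

We prove Theorem~\ref{thm:main}(c).
We may take $h$ traceless.
Then $\kappa_j(h)=N^{-1}\tr H_B^j$, for $j=2,3$, is a homogeneous polynomial in $h$ that is independent of $L$ for large $L$.
Let $\kappa=(\kappa_2,\kappa_3)$.

Choose a single-site operator $Z\neq0$ with symmetric spectrum, and put $z_2=\tr Z^2$.
For $h=aZ_0+bZ_0Z_1$, where $0$ and $1$ are neighbors, $\kappa=(a^2z_2+b^2z_2^2,\,6a^2bz_2^2)$.
The differential $\dd\kappa$ has rank two at $(a,b)=(1,0)$.
It therefore has rank two outside a proper algebraic set, which is a null set.

\emph{Claim.} Suppose that $h^{(n)}\to h$, that all these interactions have period one, and that $(h^{(n)}-h)/\epsilon_n\to k$ for some $\epsilon_n>0$. Then $\dd\kappa_h(k)=0$.

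For a single-site operator $B$, Duhamel's formula gives
\begin{equation}
 0=\tau^{(n)}_1(B)-\tau_1(B)=\iu\sum_x\int_0^1\tau_s^{(n)}\bigl([h_x^{(n)}-h_x,\tau_{1-s}(B)]\bigr)\dd s .
\end{equation}
Divide by $\epsilon_n$.
The Lieb-Robinson bound allows us to pass to the limit, and $\tau_1(B)=B$ gives $\sum_x\int_0^1[\tau_s(k_x),B]\,\dd s=0$.
On the torus put $K=\sum_xk_x$ and $\tilde K=\int_0^1\e^{\iu sH_B}K\e^{-\iu sH_B}\dd s$.
By the Lieb-Robinson bound again, $\tilde K$ commutes with single-site unitaries up to an error exponentially small in $L$.
It is traceless, so as in Step 6 its norm is exponentially small.
Since
\begin{equation}
 (\dd\kappa_j)_h(k)=jN^{-1}\tr(KH_B^{j-1})=jN^{-1}\tr(\tilde KH_B^{j-1}),
\end{equation}
letting $L\to\infty$ proves the claim.

Let $\mathcal P_m$ be the set of interactions with a period in $[1/m,m]$.
It is closed, because $\tau_t(B)$ is jointly continuous in $t$ and $h$.
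Suppose that it has positive measure.
Then it contains a Lebesgue density point $h$ at which $\dd\kappa$ has rank two.
The quadratic form $\kappa_2$ is nonnegative and its differential at $h$ is nonzero, so $\kappa_2(h)>0$ and $\dd\kappa_h(h)\ne0$.
We can thus choose $g$ such that $\dd\kappa_h$ is injective on the plane spanned by $h$ and $g$.

As $h$ is a density point, $\mathcal P_m$ contains points $h^{(n)}=h+s_ng+o(s_n)$ with $s_n\downarrow0$.
Along a subsequence their periods $T_n$ converge to a period $T$ of $h$.
The interactions $T_nh^{(n)}$ and $Th$ have period one, and
\begin{equation}
 T_nh^{(n)}-Th=(T_n-T)h+T_ns_ng+o(s_n).
\end{equation}
The norm of this difference is at least a constant times $s_n$.
After normalization, a subsequence therefore converges to a unit vector $k$ in the plane.
The claim and homogeneity give $\dd\kappa_h(k)=0$, a contradiction.
So every $\mathcal P_m$ is a null set, and so is their union. \qed

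For a given model, one correlation function in any state can certify aperiodicity.
In the spin-$1/2$ XXZ model with nonzero transverse exchange, the autocorrelation of a spin flip in the fully polarized state is $\int\e^{\iu t\varepsilon(k)}\dd^dk/(2\pi)^d$.
The magnon dispersion $\varepsilon(k)$ is continuous and not constant, so the modulus is less than one for all $t\ne0$.

\section{D\quad Proof of the finite-size bound}

Fix a small $\epsilon>0$ and put
\begin{equation}
 \ell=N^\epsilon,\qquad t_0=\ell^dN^{-1/2},\qquad T'=T/\ell^2,\qquad\delta=t_0^2\ell^{2d}=\ell^{4d}/N .
\end{equation}
We prove Eq.~\eqref{eq:rate} with $\ell^{9d}$ in place of $N^\epsilon$, which suffices.
We may assume that $N$ is large and $T\ge\ell^{2d+3}$, since the bound is trivial otherwise.
The letters $c,C$ denote positive constants.
A quantity is \emph{negligible} if it is $O(N^{-k})$ for every $k$, uniformly in the times and sites considered.
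An operator is \emph{$R$-local} at $x$ if it differs negligibly from one supported within distance $R$ of $x$.

We count $S$ as part of the origin.
The state $\rho_0=\rG\otimes\rho_B=\e^{-\beta H_0}/Z_0$ then satisfies (C), up to a constant factor.
Shift $H_S$ and each $h_x$ to have mean zero in $\rho_0$, so that $E$ stands for the original $E-U+O(1)$.

Quantum belief propagation \cite{Hastings,CMTW} provides an operator $\eta$ with $\e^{-\beta H}=\eta\,\e^{-\beta H_0}\eta^\dagger$ and $\|\eta\|\le\e^{\beta\|V\|/2}$.
It can be approximated within distance $R$ of the origin with an error $C\e^{-cR}$.
For $A$ acting on $S$ with $\|A\|\le1$, define
\begin{equation}
 \chi_A(t)=Z_0^{-1}\Tr\bigl(A\,\e^{(\iu t-\beta)H}\bigr)=\rho_0(A_t\e^{\iu tH_0}),\qquad
 A_t=\eta^\dagger A\,\e^{\iu tH}\e^{-\iu tH_0}\,\eta(t),
\end{equation}
and $\varphi(t)=\rho_0(\e^{\iu tH_0})$.
We have $\|A_t\|\le C$.
By the Lieb-Robinson bound, $A_t$ is $R$-local at the origin with $R=\ell\max(1,|t|)$.

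\subsection{Long times}

The next lemma is in the spirit of the smoothing estimates that Ref.~\cite{RR} obtains from exchangeable pairs of random variables.

\begin{lemma}\label{lem:long}
For $t_0\le|t|\le T'$, both $\chi_A(t)$ and $\varphi(t)$ are negligible.
\end{lemma}

\begin{proof}
Let $\theta=\min(1,|t|)$, let $g$ be the standard Gaussian density, and put $G_x=\int g(s)B_x(s)\dd s$.
Then $G_x(t+\iu\beta)=\int g(s-t-\iu\beta)B_x(s)\dd s$ has norm at most $\e^{\beta^2/2}$. Define
\begin{equation}
 D_x=G_x-G_x(t),\qquad X_x=G_xD_x-D_xG_x(t+\iu\beta).
\end{equation}
These operators are $R$-local at $x$ and have norm at most $C\theta$.
From $G_x(t+\iu\beta)\rho_0=\rho_0G_x(t)$ and cyclicity of the trace we obtain, for every operator $Y$,
\begin{equation}\label{eq:null}
 \rho_0(X_x)=\rho_0(D_x^2),\qquad
 \rho_0(YX_x\e^{\iu tH_0})=\rho_0([Y,G_x]D_x\e^{\iu tH_0}).
\end{equation}
So $X_x$ has a nonnegative mean, but acts as zero next to $\e^{\iu tH_0}$ when $Y$ is far from $x$.

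We first bound the mean from below.
If $\mu_x$ is the spectral measure of $B_x$ in $\rho_0$, then $\rho_0(D_x^2)=\int|1-\e^{\iu\nu t}|^2\e^{-\nu^2}\dd\mu_x$.
Without the Gaussian factor, the average of this integral over $x$ is at least $\gamma\theta^2$, by (R).
We have $\int\nu^4\dd\mu_x\le\|[H_0,[H_0,B_x]]\|^2\le C$, and $|1-\e^{\iu\nu t}|\le2\theta|\nu|$ for $|\nu|\ge1$.
Frequencies beyond a large constant therefore contribute at most $\gamma\theta^2/2$.
Hence $N^{-1}\sum_x\rho_0(D_x^2)\ge c\theta^2$.
Each term is at most $C\theta^2$, so a fixed fraction of the sites has $\rho_0(X_x)\ge c\theta^2$.

Fix $k\in\mathbb N$.
From these sites select greedily $k$ disjoint groups of $M\ge cN/(kR^d)$ sites, all at distance at least $3R$ from each other and from the origin.
The definitions of $t_0$ and $T'$, together with $T\le L$, give $M\theta^2\ge c\ell^d/k$.
The operator $W_x=1-X_x/\rho_0(X_x)$ has mean zero and norm at most $C/\theta$.
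Let $Y_a$ be the average of $W_x$ over group $a$, and let $Y=Y_1\cdots Y_k$.
All norms involved are polynomial in $N$.
By Eq.~\eqref{eq:null} we can insert the $Y_a$ one at a time, and then commute them past $A_t$.
Up to negligible errors this gives
\begin{equation}
 |\chi_A(t)|=|\rho_0(YA_t\e^{\iu tH_0})|\le C\rho_0(YY^\dagger)^{1/2}.
\end{equation}
Expand $YY^\dagger$ into $M^{2k}$ terms.
By (C), a term is negligible if some site occurs in it only once.
The other $M^k$ terms add up to at most $(C/M\theta^2)^k\le(Ck/\ell^d)^k$.
As $k$ is arbitrary, $\chi_A(t)$ is negligible.
Replacing $A_t$ by $1$ gives the statement for $\varphi$.
\end{proof}

\subsection{Short times}

Let $|t|\le t_0$, and let $Q$ be $C\ell$-local.
Split $H_0=H_{\rm in}+H_{\rm out}$, where $H_{\rm in}$ contains the terms that come within distance $\ell$ of the ball carrying $Q$.
Then $\|H_{\rm in}\|$ and $\|[H_{\rm in},H_{\rm out}]\|$ are $O(\ell^d)$.
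We have $\|\e^{\iu tH_0}-\e^{\iu tH_{\rm out}}\|\le Ct_0\ell^d$, and (C) applies to the pair $Q$, $\e^{\iu tH_{\rm out}}$.
Up to negligible errors,
\begin{equation}\label{eq:first}
 \rho_0(Q\e^{\iu tH_0})=\rho_0(Q)\varphi(t)+O(t_0\ell^d\|Q\|).
\end{equation}
Now let $\rho_0(Q)=0$ and $\|Q\|\le C$.
Taylor expansion of $\e^{\iu tH_0}\e^{-\iu tH_{\rm out}}$ gives $\e^{\iu tH_0}=\e^{\iu tH_{\rm out}}+\iu tH_{\rm in}\e^{\iu tH_0}+O(\delta)$.
Both $\rho_0(Q\e^{\iu tH_{\rm out}})$ and $\rho_0(QH_{\rm out})$ are negligible.
Applying Eq.~\eqref{eq:first} to $QH_{\rm in}$, we find
\begin{equation}\label{eq:second}
 \rho_0(Q\e^{\iu tH_0})=\iu t\,\rho_0(QH_0)\varphi(t)+O(\delta),\qquad|\rho_0(QH_0)|\le C\ell^d .
\end{equation}
Summing over the terms of $H_0$ yields a differential equation of the kind used in Ref.~\cite{CBGAS}.
With $\sigma^2=\rho_0(H_0^2)\le CN\ell^d$,
\begin{equation}\label{eq:ode}
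 \varphi'(t)=-\sigma^2t\varphi(t)+O(N\delta),\qquad\text{hence}\qquad
 \varphi(t)=\e^{-\sigma^2t^2/2}+O(\ell^{5d}N^{-1/2}).
\end{equation}
Since $|\varphi(t_0)|\ge1-\sigma^2t_0^2/2$, Lemma~\ref{lem:long} implies $\sigma t_0\ge1$.

The exponential localization of $\eta$ bounds its first two commutators with $H_0$.
Thus $A_t=A_0+t\dot A_0+O(t^2)$, with $A_0$ and $\dot A_0$ bounded and $\ell$-local.
From now on let $\rmf(A)=0$, which means $\rho_0(A_0)=0$.
It suffices to bound $|\omega_\sqcap(A)|$ for such $A$.
Equations~\eqref{eq:first} and \eqref{eq:second} give
\begin{equation}\label{eq:chi}
 \chi_A(t)=a\,t\varphi(t)+O(\delta),\qquad\chi_1(t)=\zeta\varphi(t)+O(t_0\ell^d),
\end{equation}
where $\chi_1$ belongs to the identity, $a$ is independent of $t$ with $|a|\le C\ell^d$, and $\zeta=\chi_1(0)\ge\e^{-\beta\|V\|}$.

\subsection{From times to energies}

Let $F(y)=\e^{\beta y}$ on $(-\Delta,0]$ and $F(y)=0$ elsewhere. Then
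\begin{equation}
 \omega_\sqcap(A)=I_A/I_1,\qquad I_A=Z_0^{-1}\Tr\bigl(A\,F(H-E)\,\e^{-\beta H}\bigr).
\end{equation}
The total variation of $F$ is at most $2$.
The transform $\hat F(t)=(2\pi)^{-1}\int F(y)\e^{-\iu ty}\dd y$ and its derivative are bounded, and $\hat F(0)\ge c$, uniformly in $\Delta\ge\Delta_0$.
Fix a smooth $w$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$.
Let $F_*$ be the function with transform $\hat F(t)w(t/T')$.
It is the convolution of $F$ with $T'K(T'y)$, for a fixed Schwartz function $K$ of integral one.
Replacing $F$ by $F_*$ turns $I_A$ into
\begin{equation}
 I_A^*=\int\Phi(t)\,w(t/T')\,\chi_A(t)\,\dd t,\qquad\Phi(t)=\hat F(t)\e^{-\iu tE}.
\end{equation}

To bound the error of this replacement, let $m$ be the positive measure with characteristic function $\chi_1$.
Esseen's concentration inequality \cite{Esseen} bounds the mass of an interval of length $1/T'$ by $(C/T')\int_{-T'}^{T'}|\chi_1|\,\dd t$.
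By Lemma~\ref{lem:long} this is at most $Ct_0/T'$.
The bounded variation of $F$ then gives $\int|F(x-E)-F(x-E-y)|\,\dd m(x)\le Ct_0(|y|+1/T')$.
Integrating against $T'|K(T'y)|$ yields
\begin{equation}\label{eq:smooth}
 |I_A-I_A^*|+|I_1-I_1^*|\le Ct_0/T' .
\end{equation}

By Lemma~\ref{lem:long}, only $|t|\le t_0$ contributes to $I_A^*$ and $I_1^*$.
In $I_A^*$ we insert Eq.~\eqref{eq:chi}, express $t\varphi$ through $\varphi'$ by Eq.~\eqref{eq:ode}, and integrate by parts.
The boundary terms are negligible, $|\Phi'|\le C(1+|E|)$, and $\sigma^{-2}\le t_0^2$. Therefore
\begin{equation}
 |I_A^*|\le C\ell^dt_0^3\,(1+|E|+N\delta)+Ct_0\delta\le Ct_0\,\ell^{7d}\,\frac{1+|E|}{N}.
\end{equation}
In $I_1^*$ we use $\Phi(t)=\hat F(0)+O(\ell^dN^{-1/6})$, Eqs.~\eqref{eq:ode} and \eqref{eq:chi}, and $\sigma t_0\ge1$.
For $\epsilon<1/(42d)$ this gives
\begin{equation}
 |I_1^*|\ge c/\sigma-Ct_0\ell^{5d}N^{-1/6}\ge c\,t_0\ell^{-2d}.
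\end{equation}
By Eq.~\eqref{eq:smooth} and $T'\ge\ell^{2d+1}$, a lower bound of the same form holds for $I_1$.
Dividing gives $|\omega_\sqcap(A)|\le C\ell^{9d}[(1+|E|)/N+1/T]$, as required.

For a smooth window take $F(y)=\e^{\beta y}f(y)$.
Then $\hat F$ decays faster than any power.
For small $\epsilon$, $T'$ is at least a positive power of $N$, so $\sup|F-F_*|$ is negligible.
This replaces Eq.~\eqref{eq:smooth} and removes the term $1/T$. \qed

\section{E\quad Baths without revivals and optimality of the rate}

Consider the Ising bath $H_B=J\sum_{\langle xy\rangle}\sigma^z_x\sigma^z_y+\sum_xg_x\sigma^z_x$, with independent fields uniformly distributed on a fixed interval.
For $J=0$ this is a bounded version of the bath of Ref.~\cite{RGE}.
The coupling $V$ need not commute with it.
If $B_x$ is the spin flip at $x$, then
\begin{equation}
 (B_x(t)-B_x)^2\ge4\min_{n\in\mathbb Z,\,|n|\le2d}\sin^2\bigl(t(g_x+Jn)\bigr).
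\end{equation}
Divided by $\min(1,t^2)$, the right-hand side is bounded and uniformly Lipschitz in $t$.
Its mean is bounded below uniformly in $t$, because $|\sin(t(g_x+Jn))|\le s\min(1,|t|)$ has probability $O(s)$.
Hoeffding's inequality on a grid of $O(L)$ times shows that (R) holds with $T=L$, except with probability $O(L\e^{-cN})$.

For a translation-invariant chain, it is enough that one local observable has a spectral measure with an absolutely continuous part in the infinite-volume Gibbs state.
This is the case for $\sigma^z$ in the XX chain.
The Riemann-Lebesgue lemma then gives (R) for all times in infinite volume.
The Lieb-Robinson bound and the locality of one-dimensional Gibbs states \cite{CMTW} carry this over to the ring for $|t|\le cL$.

For optimality, take the Ising bath with $J=0$ and an uncoupled qubit with a nonzero gap.
Changing $\beta$ by $1/N$ changes $U$ by $O(1)$ and leaves the constants in (C) and (R) unchanged.
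It changes $\rmf$ by an amount of order $1/N$.
One microcanonical state cannot be within $o(1/N)$ of both Gibbs states, so no bound of order $o(1/N)$ holds uniformly under these hypotheses.

\section{F\quad The sharp weak coupling bound for arbitrary Hamiltonians}

Here $H_0$ and $H=H_0+V$ are arbitrary Hermitian matrices, $v=\|V\|>0$, and $I$ is the energy window.
As in Ref.~\cite{RGE}, let $\Omega_{\max}$ and $\Delta\Omega$ be the maximum and the absolute difference of the two numbers of levels in $I$.

\begin{proposition}
Let $\delta_k$ be the distance of a level from the complement of $I$.
With the sum running over the levels of both $H$ and $H_0$ in $I$,
\begin{equation}\label{eq:sharp}
 \D(\omega_\sqcap,\omega_\sqcap^{(0)})\le\frac{1}{2\Omega_{\max}}\Bigl(\Delta\Omega+\sum_k\min(1,v/\delta_k)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
We follow Ref.~\cite{RGE}, but estimate each singular value separately.
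Let $P$ and $P_0$ be the two spectral projectors. Then
$2\Omega_{\max}\D\le\Delta\Omega+\|P(1-P_0)\|_1+\|(1-P)P_0\|_1$.
Order the levels of $H$ in $I$ by increasing $\delta_k$, and let $P^{(k)}$ be $P$ with the first $k-1$ levels removed.
The Davis-Kahan theorem \cite[Thm.~VII.3.1]{Bhatia} gives $\|P^{(k)}(1-P_0)\|\le v/\delta_k$.
As $P-P^{(k)}$ has rank $k-1$, the $k$-th singular value of $P(1-P_0)$ is at most $\min(1,v/\delta_k)$.
The same argument applies with $H$ and $H_0$ exchanged.
\end{proof}

Bounding the terms with $\delta_k\le\varepsilon$ by $1$, and the others by $v/\varepsilon$, recovers Theorem~1 of Ref.~\cite{RGE}.
Now take the limit of a dense spectrum with density proportional to $\e^{\beta E}$, and let $\Delta\ge1/\beta$.
Levels move by at most $v$, so the right-hand side of Eq.~\eqref{eq:sharp} is $O(\beta v\ln(1/\beta v))$ as $\beta v\to0$.

This order is attained.
Take $I=(-\infty,0]$, and pair each level at $-y$, for $v\le y\le1/\beta$, with its own level at $+y$.
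Let $V$ couple the members of each pair with matrix element $v$.
No level crosses zero, and each pair is rotated by the angle $\frac12\arctan(v/y)$. Hence
\begin{equation}
 \D(\omega_\sqcap,\omega_\sqcap^{(0)})=\beta\int_v^{1/\beta}\e^{-\beta y}\sin\Bigl(\tfrac12\arctan\frac vy\Bigr)\dd y\sim\tfrac12\beta v\ln\frac1{\beta v}.
\end{equation}

\end{document}
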